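\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{An optimal spectral bound on hypergraph discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a hypergraph $\cH$ with $n$ vertices and average degree $t$, and let $\lambda$ be the norm of its incidence matrix on the vectors orthogonal to $\one$. We prove that $\disc(\cH)=O(\sqrt{\tau+\lambda})$, where $\tau<t$ is the solution of $\tau=\frac1n\sum_e|e|\exp(-\tau/|e|)$. This improves both terms in Potukuchi's bound $O(\sqrt t+\lambda)$ and removes its regularity assumption. Even for regular hypergraphs, it can be as small as the square root of the recently proved Beck--Fiala bound $O(\sqrt t)$, and the minimum of the two is optimal in terms of $t$, $\tau$ and $\lambda$. The coloring is found in polynomial time. The same method strengthens the Koml\'os theorem and gives the order of the discrepancy of a random $t$-regular hypergraph with $m$ edges for all $n\le m\le 2^n$ and $t\le m/2$.
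\end{abstract}

\section{Introduction}

This paper determines how well the spectrum of a hypergraph controls its discrepancy. Potukuchi~\cite{Pot20} proved that a $t$-regular hypergraph has discrepancy $O(\sqrt t+\lambda)$, for the spectral parameter $\lambda$ defined below. Guo, Fang and Lu~\cite{GFL26a,GFL26b} have since proved the Koml\'os conjecture, which gives $O(\sqrt t)$ whatever the value of $\lambda$. We show that spectral information can take one well below $\sqrt t$. The correct dependence on $\lambda$ is $\sqrt\lambda$, and the degree can be replaced by an average degree in which small edges are discounted exponentially.

Throughout, $\cH=(V,E)$ has $n\ge2$ vertices and $m$ edges. Edges may be repeated, empty edges are left out of all sums, and at least one edge is nonempty. We write $M$ for the $m\times n$ incidence matrix, $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\log$ for the natural logarithm. For a real matrix $A$ with $n$ columns, let
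\[
\disc(A):=\min_{x\in\{\pm1\}^n}\|Ax\|_\infty,\qquad\text{and put}\quad\disc(\cH):=\disc(M).
\]
The two parameters in our bound are
\begin{equation}\label{eq:params}
\lambda:=\max_{v\perp\one,\ \|v\|=1}\|Mv\|
\qquad\text{and the solution $\tau>0$ of}\qquad
\tau=\frac1n\sum_{e\in E}|e|\exp\Big(-\frac{\tau}{|e|}\Big).
\end{equation}
The right side of the last equation decreases in $\tau$, and at $\tau=0$ it equals the average degree $t$. So the solution is unique, and $\tau<t$. We call it the \emph{effective degree} of $\cH$.

\begin{theorem}\label{thm:main}
Every hypergraph $\cH$ with maximum degree $\Delta$ satisfies
\[
\disc(\cH)=O\Big(\sqrt{\min\{\tau+\lambda,\ \Delta\}}\Big).
\]
Such a coloring can be found deterministically in time $\tilde O(n^5(m+n))$.
\end{theorem}

Running times are for exact real arithmetic, where elementary functions have unit cost and a symmetric $n\times n$ matrix is diagonalized in $O(n^3)$ operations.

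The bound in terms of $\Delta$ is that of~\cite{GFL26a,GFL26b}. The bound in terms of $\tau+\lambda$ is new, and here are two cases of it.
\begin{itemize}
\item Let $\cH$ be $t$-regular with $\lambda=O(\sqrt t)$, and suppose that edges of size above $\sqrt t/\log t$ carry at most a $1/\sqrt t$ fraction of the incidences. Then $\tau\le\sqrt t+1$, so $\disc(\cH)=O(t^{1/4})$. The bounds of~\cite{Pot20} and~\cite{GFL26a} are both $O(\sqrt t)$. Edges of size $t$ may be present, so the usual local lemma bound is no better.
\item Every hypergraph of \emph{average} degree $t$ has discrepancy $O(\sqrt{t+\lambda})$. Its maximum degree can be of order $t+\lambda^2$, and then the Koml\'os theorem gives $O(\sqrt t+\lambda)$.
\end{itemize}

Theorem~\ref{thm:main} cannot be improved in terms of its parameters, even for regular hypergraphs.

\begin{proposition}\label{prop:tight}
Let $t\ge16$ be an integer, $\log t\le a\le t$ and $\sqrt t\le b\le t$. There is a $t$-regular hypergraph with $\tau=O(a)$, $\lambda=O(b)$ and discrepancy $\Omega(\sqrt{a+b})$.
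\end{proposition}

The lower limits on $a$ and $b$ are the natural ones. Every $t$-regular hypergraph has $\tau\eu^\tau\ge t$. If its edges have size at most $n/2$, then also $n\lambda^2\ge\sum_e|e|(1-|e|/n)\ge nt/2$, by comparison with the Frobenius norm. The examples are in Appendix~\ref{sec:tight}.

\subsection{Background}

Beck and Fiala~\cite{BF81} proved, by an efficient algorithm, that $\disc(\cH)\le2\Delta-1$, and conjectured the bound $O(\sqrt\Delta)$. Koml\'os conjectured more generally that a matrix whose columns have norm at most $1$ has discrepancy $O(1)$. After the progress of Banaszczyk~\cite{Ban98} and of Bansal and Jiang~\cite{BJ26}, both conjectures were proved by Guo, Fang and Lu~\cite{GFL26a}. Karingula and Lovett~\cite{KL26} gave an elementary proof, and Akbas and Sra~\cite{AS26} improved the constant. A polynomial time algorithm appeared in~\cite{GFL26b}. Li~\cite{Li26} and Anand and Chen~\cite{AC26} accelerated it, and for the Koml\'os bound itself their algorithms are faster than ours.

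The closest earlier spectral result is due to Pesenti and Vladu~\cite{PV23}, who refined Potukuchi's bound to $O(\sqrt\Delta+\min\{\lambda,\sqrt{\lambda\log n}\})$. None of the bounds above goes below $\sqrt\Delta$. Two classical bounds can do so when \emph{all} edges are small. One is Spencer's $O(\sqrt{n\log(\eu m/n)})$ for $m\ge n$~\cite{Spe85}. The other is $O(\sqrt{k\log(\eu k\Delta)})$ for edges of size at most $k$, which follows from the Lov\'asz Local Lemma. Our method gives a common strengthening of these two bounds and the Koml\'os theorem. Write $A\circ A$ for the entrywise square of $A$, and $\|\cdot\|_{p\to p}$ for the operator norm on $\ell_p$.

\begin{corollary}\label{cor:pp}
The following hold with absolute implied constants.
\begin{enumerate}
\item For every real matrix $A$ and every $p\ge1$,
\[
\disc(A)=O\Big(\sqrt{p\,\|A\circ A\|_{p\to p}}\Big).
\]
\item A hypergraph with edges of size at most $k$ and degrees at most $\Delta$, where $\Delta\ge k$, has discrepancy $O(\sqrt{k\log(\eu\Delta/k)})$.
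\end{enumerate}
\end{corollary}

The case $p=1$ is the Koml\'os theorem. The case $p=2$ gives $\disc(\cH)=O(\sqrt{\|M\|})$ for every hypergraph.

\subsection{Discrepancy in random settings}

In the model of Ezra and Lovett~\cite{EL15}, each of $n$ vertices independently joins a uniformly random set of $t$ out of $m$ edges. Call the resulting hypergraph $\cH_t$. For $m\ge n$, they proved the bound $O(\sqrt{t\log t})$, and Bansal and Meka~\cite{BM19} and Potukuchi~\cite{Pot20} reduced it to $O(\sqrt t)$. Put
\[
d:=tn/m,\qquad \ell:=\log(\eu m/n),
\]
so that $d$ is the average edge size. For $m\gg n$ and under growth conditions on $d$, MacRury, Masa\v{r}\'ik, Pai and P\'erez-Gim\'enez~\cite{MMPP} proved an upper bound $O(\sqrt d\,\ell)$ and a lower bound $\Omega(\sqrt{d\min\{\ell,\log d\}})$. We close this gap, with no condition on $d$.

\begin{theorem}\label{thm:random}
Let $n\le m\le2^n$ and $1\le t\le m/2$. With probability $1-O(1/n)$,
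\[
\disc(\cH_t)=
\begin{cases}
\Theta\big(\sqrt{d\ell}\big)&\text{if }d\ge\ell,\\[2pt]
\Theta\big(\ell/\log(\eu+\ell/d)\big)&\text{if }d<\ell,
\end{cases}
\]
and a coloring attaining the upper bound can be found in polynomial time.
\end{theorem}

The proof is in Appendix~\ref{sec:random}.

\subsection{The full coloring approach}

The partial coloring theorem of Lovett and Meka~\cite{LM15} lets a row $a$ be kept within discrepancy $w$ at a price of $\exp(-\Omega(w^2/\|a\|^2))$, out of a budget proportional to $n$. Short rows are therefore almost free. But only half of the vertices get colored, and errors add up when the theorem is iterated. The term $\lambda$ in~\cite{Pot20} arises because an edge is abandoned once it has $O(\lambda)$ uncolored vertices. The Koml\'os theorem colors every vertex, but it has no exponential discount for short rows.

The next theorem has both features, and it is the source of our upper bounds. For a matrix with rows $a_1,\dots,a_m\in\R^n$ and a set $S\subseteq[n]$, write
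\[
\sigma_i(S):=\sum_{j\in S}a_{ij}^2 .
\]
For an incidence matrix this is $|e\cap S|$. Also let $\phi_p(u):=\min\{u,u^p\}$.

\begin{theorem}\label{thm:hered}
Let $A$ have nonzero rows $a_1,\dots,a_m\in\R^n$, and let $p\ge1$ and $L>0$. Suppose that
\begin{equation}\label{eq:hered}
\sum_{i=1}^m\exp\Big(-\frac{L}{\|a_i\|^2}\Big)\,\phi_p\Big(\frac{\sigma_i(S)}L\Big)\le|S|
\qquad\text{for all }S\subseteq[n].
\end{equation}
Then $\disc(A)=O(\sqrt{pL})$. Given $A$, $p$ and $L$, such a coloring can be found deterministically in time $\tilde O(n^5(m+n))$.
\end{theorem}

\subsection{Proof sketch}

As in~\cite{Pot20}, the parameter $\lambda$ is used to show that a set $S$ of density $\alpha$ meets most edges $e$ in about $\alpha|e|$ vertices. This gives~\eqref{eq:hered} with $p=2$ and $L=4(\tau+\lambda)$.

Condition~\eqref{eq:hered} says that every set contains a vertex of small weighted degree. Removing such vertices one at a time produces a weighted degeneracy ordering. Along this ordering, we cut the first $L$ vertices of each edge into pieces of sizes about $1,2,4,\dots,L$, and keep the rest of the edge as one piece. A piece of size $s\le L$ is allowed discrepancy about $\sqrt{s(L/|e|+\log(\eu L/s))}$, and the last piece is allowed $\sqrt L$. These allowances add up to $O(\sqrt L)$ on each edge. A vertex may lie in far too many short pieces for the Koml\'os theorem to apply. However, the ordering ensures that the Koml\'os condition holds at every vertex once each piece is discounted by its Lovett--Meka price.

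It remains to show that the discounted condition suffices for a full coloring. We do this by adapting the spectral walk of Guo, Fang and Lu~\cite{GFL26b}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries and notation}

Here is the discounted form of the Koml\'os theorem. It is proved in Section~\ref{sec:walk}.

\begin{lemma}\label{lem:local}
Let $a_1,\dots,a_m\in\R^n$ be nonzero vectors such that
\[
\sum_{i=1}^m a_{ij}^2\exp\big(-1/\|a_i\|^2\big)\le1\qquad\text{for all }j\in[n].
\]
Then some $x\in\{\pm1\}^n$ has $|\ip{a_i}{x}|=O(1)$ for all $i$. It can be found deterministically in time $\tilde O(n^5(m+n))$.
\end{lemma}

\subsubsection{A remark on what is borrowed}

The framework of the proof of Lemma~\ref{lem:local} comes from~\cite{GFL26b} and its treatments in~\cite{Li26,Ban26,AC26}; Bansal's exposition~\cite{Ban26} is the closest to ours. It includes the control of an entrywise positive Gram matrix through its top eigenvalue, a diagonal reserve for rows that are not yet in play, the deletion of large entries, and the dimension count that gives a safe direction. The concave barriers have precursors in~\cite{BJ26,GK26}.

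We change the barriers and the reserve. In the walk as presented in~\cite{Ban26,AC26}, a short row $a$ starts with weight $\exp(-\Theta(1/\|a\|))$. We tilt each barrier as in a Chernoff bound, which makes the weight $\exp(-\Theta(1/\|a\|^2))$, and we hold a separate discounted reserve for each scale that the row can pass through. The Gaussian exponent is what gives the parameter $\tau$, the factor $\sqrt p$, and the sharp order in Theorem~\ref{thm:random}. No result of those papers is assumed below.

\medskip

The next lemma is the only place where $\lambda$ is used. Its first step is the mixing estimate of~\cite{Pot20}.

\begin{lemma}\label{lem:pseudo}
If $L\ge4(\tau+\lambda)$, then $M$ satisfies~\eqref{eq:hered} with $p=2$.
\end{lemma}

\begin{proof}
Let $|S|=\alpha n$ and $\delta_e:=|e\cap S|-\alpha|e|$. The vector $\one_S-\alpha\one$ is orthogonal to $\one$, has squared norm at most $|S|$, and is mapped by $M$ to $(\delta_e)_e$. Hence $\sum_e\delta_e^2\le\lambda^2|S|$.

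If $|e\cap S|\le2\alpha|e|$, the term of $e$ in~\eqref{eq:hered} is at most $2\alpha|e|\exp(-\tau/|e|)/L$. Otherwise $|e\cap S|\le2\delta_e$, and the term is at most $4\delta_e^2/L^2$. By~\eqref{eq:params}, the sum is at most $(2\tau/L+4\lambda^2/L^2)|S|\le|S|$.
\end{proof}

We also need a perturbation bound for the top eigenvalue of a positive matrix.

\begin{lemma}\label{lem:perturb}
Let $W$ be a symmetric matrix whose entries are all at least $\gamma>0$. Let $\Lambda$ be its top eigenvalue and $v$ the corresponding positive unit eigenvector. Put $G:=\Lambda I-W$, with pseudoinverse $G^+$. Then $G\succeq\gamma I$ on $v^\perp$. Moreover, if $K$ is symmetric, $\|K\|\le\gamma/2$, and
\[
v^\top Kv+2(Kv)^\top G^+(Kv)\le0,
\]
then the top eigenvalue of $W+K$ is at most $\Lambda$.
\end{lemma}

\begin{proof}
The matrix $W-\gamma vv^\top$ is entrywise nonnegative and has the positive eigenvector $v$. By the Perron--Frobenius theorem, its spectral radius is $\Lambda-\gamma$. It agrees with $W$ on $v^\perp$, which proves the first statement.

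On a unit vector $\alpha v+f$ with $f\perp v$, the quadratic form of $W+K$ equals
\[
\Lambda+\alpha^2v^\top Kv+2\alpha f^\top Kv-f^\top Gf+f^\top Kf .
\]
Now use $f^\top Kf\le\frac12f^\top Gf$ and $2\alpha f^\top Kv-\frac12f^\top Gf\le2\alpha^2(Kv)^\top G^+(Kv)$.
\end{proof}

\subsection{Full coloring using Lemma~\ref{lem:local}}

\begin{proof}[Proof of Theorem~\ref{thm:hered}]
Dividing $A$ by $\sqrt L$, we may assume that $L=1$. Put $\mu_i:=\exp(-1/\|a_i\|^2)$. Then~\eqref{eq:hered} reads
\[
\sum_{j\in S}\ \sum_i\mu_ia_{ij}^2\min\{1,\sigma_i(S)\}^{p-1}\le|S| .
\]
So every nonempty $S$ contains a $j$ whose inner sum is at most $1$. Starting from $S=[n]$, place such a $j$ last, remove it, and repeat. After relabeling the columns in the resulting order,
\begin{equation}\label{eq:order}
\sum_i\mu_ia_{ij}^2\min\{1,\sigma_i([j])\}^{p-1}\le1\qquad\text{for all }j\in[n].
\end{equation}

Fix a row $i$. Its entries with $\sigma_i([j])\le1/n$ have $\ell_1$ norm at most $1$ by Cauchy--Schwarz, and we discard them. We split the other entries into pieces and give each piece a width.
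\begin{itemize}
\item The piece $a_{i,*}$ is the restriction of $a_i$ to the $j$ with $\sigma_i([j])>1$. Its width is $w_{i,*}:=1$.
\item For $r\ge0$, the piece $a_{i,r}$ is the restriction to the remaining $j$ with $2^{-r-1}<\sigma_i([j])\le2^{-r}$. Its width is given by
\[
w_{i,r}^2:=2^{-r}\big(\|a_i\|^{-2}+p(r+1)\big).
\]
\end{itemize}
Zero pieces are omitted, which leaves $O(\log 2n)$ pieces per row.

We claim that the pieces, each divided by its width, satisfy the hypothesis of Lemma~\ref{lem:local}. If $j$ is in the support of $a_{i,*}$, this piece contributes at most $\mu_ia_{ij}^2$ to the sum for column $j$, because $\|a_{i,*}\|\le\|a_i\|$. If $j$ is in the support of $a_{i,r}$, then $\|a_{i,r}\|^2\le2^{-r}\le w_{i,r}^2$, and the contribution is
\[
\frac{a_{ij}^2}{w_{i,r}^2}\exp\Big(-\frac{w_{i,r}^2}{\|a_{i,r}\|^2}\Big)
\le 2^r\eu^{-p(r+1)}\mu_ia_{ij}^2
\le 2^{-(p-1)(r+1)}\mu_ia_{ij}^2 .
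\]
In both cases the contribution is at most the $i$th term of~\eqref{eq:order}. This proves the claim.

Lemma~\ref{lem:local} now gives a coloring in which the discrepancy of every piece is at most a constant times its width. A piece $a_{i,r}$ is nonzero only if $2^{-r}<2\|a_i\|^2$. So the widths in row $i$ add up to at most
\[
1+\sum_{r:\ 2^{-r}<2\|a_i\|^2}\frac{2^{-r/2}}{\|a_i\|}+\sqrt p\,\sum_{r\ge0}2^{-r/2}\sqrt{r+1}=O(\sqrt p).
\]
Finding the ordering takes $O(mn^2)$ operations, so the running time is dominated by Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:pseudo} and Theorem~\ref{thm:hered} give the bound $O(\sqrt{\tau+\lambda})$. Condition~\eqref{eq:hered} also holds with $p=1$ and $L=\Delta$, which gives $O(\sqrt\Delta)$. For the algorithm, $\lambda$ is found by one diagonalization. Since $1/(\eu n)\le\tau\le m$, repeated doubling finds $\tau$ within a factor of $2$ in $O(\log(mn))$ trials.
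\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pp}]
For the first part, take $L=\|A\circ A\|_{p\to p}$. Then $\sum_i\sigma_i(S)^p=\|(A\circ A)\one_S\|_p^p\le L^p|S|$, which implies~\eqref{eq:hered}. For the second, take $p=1$ and $L=k\log(\eu\Delta/k)$. The left side of~\eqref{eq:hered} is then at most $\eu^{-L/k}\Delta|S|/L\le|S|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:walk}

Fix $\eps:=10^{-3}$, $\beta:=400$ and $\gamma:=\eps/n$.

We first normalize the rows. Scale up every row with $\|a_i\|^2<1/\log(3m)$ until equality holds. Each such row contributes at most $1/(3m)$ to a column sum in the hypothesis, so these sums are now at most $2$. Next add the row $-a_i$ for each $i$, and multiply all rows by $\sqrt{\eps/4}$. For the new rows, with $\mu_i:=\exp(-1/\|a_i\|^2)$, we have
\begin{equation}\label{eq:norm}
\sum_i\mu_ia_{ij}^2\le\eps\quad\text{for all }j,\qquad\qquad\|a_i\|^{-2}=O(\log 3m)\quad\text{for all }i.
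\end{equation}
It suffices to find a coloring with the one-sided bounds $\ip{a_i}{x}\le O(1)$.

For each row $i$ and each \emph{level} $r=0,1,2,\dots$, define
\[
s_{i,r}:=2^{-r}\min\{1,\|a_i\|^2\},\qquad
c_{i,r}:=\sqrt{\frac2{s_{i,0}}+r},\qquad
\theta_{i,r}:=\frac{c_{i,r}}{\sqrt{s_{i,r}}} .
\]
These choices have two properties. First,
\begin{equation}\label{eq:widths}
\sum_{r\ge0}c_{i,r}\sqrt{s_{i,r}}\le\sum_{r\ge0}\sqrt{(2+r)2^{-r}}=O(1).
\end{equation}
Second, since $u\eu^{-u}\le1/\eu$ for all $u$, and $\exp(-1/s_{i,0})\le\mu_i$,
\begin{equation}\label{eq:reserve}
\sum_{r\ge0}\frac{\exp(-c_{i,r}^2)}{s_{i,r}}
=\frac{\exp(-2/s_{i,0})}{s_{i,0}}\sum_{r\ge0}\Big(\frac2\eu\Big)^r\le\frac{\mu_i}{\eu-2}\le2\mu_i .
\end{equation}

\paragraph{The state of the walk.}
We move a point $x\in[-1,1]^n$ in small steps, starting from $0$. Only the \emph{uncolored} coordinates $U:=\{j:|x_j|<1\}$ move. Each row has a set $T_i\subseteq U$ of \emph{tracked} coordinates, initially $[n]$, and a coordinate leaves $T_i$ when it is colored. Row $i$ is
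\begin{itemize}
\item \emph{dormant} if $\sigma_i(T_i)>1$,
\item \emph{dead} if $\sigma_i(T_i)\le1/n$,
\item \emph{active} otherwise, at the level $r$ for which $s_{i,r}/2<\sigma_i(T_i)\le s_{i,r}$.
\end{itemize}
An active row has level $r\le\log_2n$.

Whenever row $i$ reaches a new level $r$, possibly at the very start, we delete from $T_i$ every $j$ with $\theta_{i,r}|a_{ij}|>1/\beta$. These entries satisfy
\begin{equation}\label{eq:deleted}
\sum_{j\text{ deleted}}|a_{ij}|\le\beta\theta_{i,r}\sum_{j\text{ deleted}}a_{ij}^2\le\beta c_{i,r}\sqrt{s_{i,r}} .
\end{equation}
The deletion may kill the row, or move it to a later level, where we delete again. If instead the row stays at level $r$, we \emph{open} the pair $(i,r)$. This means that we record the current point as $\bar x$, set $b_{ij}:=\theta_{i,r}a_{ij}$ for $j\in T_i$ and $b_{ij}:=0$ otherwise, and define the barrier
\[
Y_i(x):=-c_{i,r}^2+\sum_j\Big(b_{ij}(x_j-\bar x_j)-\beta b_{ij}^2(x_j^2-\bar x_j^2)\Big).
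\]
This function is kept for as long as the row is at level $r$. Put $\Phi_i:=\exp(Y_i(x))$, and call an active row \emph{bad} if $Y_i(x)\ge-1$. Let $u_i\in\R^U$ have entries $u_{ij}:=b_{ij}^2/c_{i,r}^2$, which equal $a_{ij}^2/s_{i,r}$ on $T_i$ and vanish elsewhere. Every active row satisfies
\begin{equation}\label{eq:row}
|b_{ij}|\le1/\beta,\qquad\|b_i\|\le c_{i,r},\qquad0\le u_{ij}\le\beta^{-2},\qquad\tfrac12<\ip{u_i}{\one}\le1 .
\end{equation}

The potential is the top eigenvalue $\Lambda$ of the $U\times U$ matrix
\[
W:=P+D+\gamma\one\one^\top,\qquad P:=\sum_{i\text{ active}}\Phi_iu_iu_i^\top,
\]
where the \emph{reserve} $D$ is diagonal, with
\[
D_{jj}:=\sum_{(i,r)\text{ not yet opened}}\exp(-c_{i,r}^2)\,\frac{a_{ij}^2}{s_{i,r}} .
\]
A term enters $P$ when its pair $(i,r)$ is opened, and leaves when row $i$ leaves level $r$. By~\eqref{eq:norm} and~\eqref{eq:reserve} we have $D_{jj}\le2\eps$, so
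\begin{equation}\label{eq:WP}
0\preceq W-P\preceq3\eps I .
\end{equation}
We will maintain the invariant
\begin{equation}\label{eq:inv}
\Lambda\le7\eps,\qquad\text{and}\qquad Y_i(x)\le0\ \text{ for every active row }i.
\end{equation}
Before any pair is opened, $P=0$ and $\Lambda\le3\eps$. The next claim shows that~\eqref{eq:inv} holds before the first step, and that it survives the updates made between steps.

\begin{claim}\label{claim:update}
Removing colored coordinates and updating the rows does not increase $\Lambda$, and each new barrier starts out negative.
\end{claim}

\begin{proof}
Removing coordinates replaces $W$ by a principal submatrix. When a row leaves a level, a positive semidefinite term is removed. When $(i,r)$ is opened, $Y_i(x)=-c_{i,r}^2$. So $P$ gains $\exp(-c_{i,r}^2)u_iu_i^\top$, while $D$ loses at least $\exp(-c_{i,r}^2)\diag(u_i)$. Finally, $u_iu_i^\top\preceq\diag(u_i)$ by Cauchy--Schwarz, because $\ip{u_i}{\one}\le1$.
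\end{proof}

\paragraph{Choosing a direction.}
Suppose that~\eqref{eq:inv} holds and $U\ne\emptyset$. Let $v$ be the positive unit top eigenvector of $W$. Let $F$ be the span of the eigenvectors of $W$ with eigenvalue above $3\Lambda/4$, so that $v\in F$.

\begin{claim}\label{claim:count}
At most $|U|/10$ rows are dormant or bad. If $\Lambda>6\eps$, then $\dim F\le8|U|/\beta^2$.
\end{claim}

\begin{proof}
A dormant row has $\mu_i\sigma_i(U)\ge1/\eu$. By~\eqref{eq:norm}, there are at most $\eu\eps|U|$ such rows. Next,
\[
\sum_{i\text{ active}}\Phi_i\ip{u_i}{\one}^2=\one^\top P\one\le\Lambda|U| .
\]
A bad row contributes at least $1/(4\eu)$ to this sum, so there are at most $28\eu\eps|U|$ bad rows. As $29\eu\eps<1/10$, the first statement follows.

By~\eqref{eq:row}, $\|u_i\|^2\le2\beta^{-2}\ip{u_i}{\one}^2$, and therefore $\tr P\le2\beta^{-2}\Lambda|U|$. If $\Lambda>6\eps$, then $\|W-P\|<\Lambda/2$ by~\eqref{eq:WP}. Weyl's inequality then shows that $P$ has at least $\dim F$ eigenvalues above $\Lambda/4$. Comparing with the trace gives the second statement.
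\end{proof}

For $h\in\R^U$ and an active row $i$, put
\[
z_i:=\ip{\nabla Y_i(x)}{h},\qquad q_i:=\sum_{j\in U}b_{ij}^2h_j^2,\qquad\omega_i:=\Phi_i\ip{u_i}{v}^2 .
\]
With sums running over the active rows, define
\[
Q:=\sum_i\omega_iz_i^2,\qquad R:=\sum_i\omega_iq_i,\qquad y(\xi):=\sum_i\xi_i\Phi_i\ip{u_i}{v}u_i ,
\]
where $\xi=(\xi_i)$ is any real vector. The matrix with columns $\sqrt{\Phi_i}\,u_i$ has squared norm $\|P\|\le\Lambda$, so
\begin{equation}\label{eq:y}
\|y(\xi)\|^2\le\Lambda\sum_i\omega_i\xi_i^2 .
\end{equation}

\begin{claim}\label{claim:direction}
There is a unit vector $h\in\R^U$ with $\ip{x}{h}\ge0$ such that:
\begin{enumerate}
\item $\ip{a_i}{h}=0$ for every dormant row, and $z_i=0$ for every bad row;
\item if $\Lambda>6\eps$, then $y(z)\perp F$;
\item $Q\le18R$.
\end{enumerate}
\end{claim}

\begin{proof}
The first two conditions are linear in $h$. By Claim~\ref{claim:count}, they amount to at most $|U|/5$ equations.

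For the third, write $R=\sum_jR_jh_j^2$ with $R_j=\sum_i\omega_ib_{ij}^2$. By~\eqref{eq:row},
\begin{equation}\label{eq:grad}
|\partial_jY_i(x)|=|b_{ij}-2\beta b_{ij}^2x_j|\le3|b_{ij}| .
\end{equation}
So the $j$th diagonal entry of the positive semidefinite form $Q$ is at most $9R_j$. In particular, $Q$ does not involve the coordinates with $R_j=0$. In the variables $\sqrt{R_j}\,h_j$ with $R_j>0$, the form $Q$ has trace at most $9|U|$, so at most $|U|/2$ of its eigenvalues exceed $18$. Orthogonality to the corresponding eigenvectors implies $Q\le18R$.

We have imposed fewer than $|U|$ homogeneous linear equations. Take a unit solution, and change its sign if $\ip{x}{h}<0$.
\end{proof}

\paragraph{Taking a step.}
Let $\kappa$ be the maximum of $3c_{i,r}$ over all $i$ and all $r\le\log_2n$. By~\eqref{eq:norm}, $1\le\kappa=O(\sqrt{\log(3mn)})$. Put $\eta_0:=1/(100n\kappa)$. A step replaces $x$ by $x+\eta h$, where $h$ is given by Claim~\ref{claim:direction} and $\eta$ is the largest number in $(0,\eta_0]$ for which the new point lies in $[-1,1]^n$.

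\begin{claim}\label{claim:step}
A step preserves~\eqref{eq:inv}.
\end{claim}

\begin{proof}
We keep $U$, $D$ and the $u_i$ fixed here, since their updates are covered by Claim~\ref{claim:update}. The barrier $Y_i$ changes by exactly
\[
\delta_i:=\eta z_i-\beta\eta^2q_i .
\]
By~\eqref{eq:row} and~\eqref{eq:grad}, $|z_i|\le\kappa$ and $q_i\le\beta^{-2}$. Hence $|\delta_i|\le2\eta\kappa\le1/(50n)$. Bad rows have $\delta_i\le0$, and the other active rows have $Y_i(x)<-1$. So all barriers remain nonpositive.

The matrix $W$ changes by $K:=\sum_i(\eu^{\delta_i}-1)\Phi_iu_iu_i^\top$, and
\[
\|K\|\le\frac{\|P\|}{25n}\le\frac{7\eps}{25n}\le\frac\gamma2 .
\]
If $\Lambda\le6\eps$, this finishes the proof. Suppose then that $\Lambda>6\eps$. We verify the last condition of Lemma~\ref{lem:perturb}.

Write $\eu^{\delta_i}-1=\eta z_i+\rho_i$, so that $Kv=\eta\,y(z)+y(\rho)$. Since $\beta^2q_i\le1$ and $2\eta^2\le1$,
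\[
0\le\rho_i+\beta\eta^2q_i=\eu^{\delta_i}-1-\delta_i\le\delta_i^2\le\eta^2(2z_i^2+q_i).
\]
It follows that
\begin{equation}\label{eq:rho}
\rho_i\le\eta^2\big(2z_i^2-(\beta-1)q_i\big),\qquad
\rho_i^2\le\eta^4(2z_i^2+\beta q_i)^2\le8\eta^4\kappa^2(z_i^2+q_i).
\end{equation}
As $y(z)\perp v$, the first of these bounds gives
\[
v^\top Kv=\sum_i\omega_i\rho_i\le\eta^2\big(2Q-(\beta-1)R\big).
\]
On $F^\perp$ we have $G=\Lambda I-W\succeq(\Lambda/4)I$. So, by~\eqref{eq:y},
\[
y(z)^\top G^+y(z)\le\frac4\Lambda\|y(z)\|^2\le4Q .
\]
For $y(\rho)$ we use $\|G^+\|\le1/\gamma$ and $\Lambda/\gamma\le7n$, together with~\eqref{eq:y} and~\eqref{eq:rho}:
\[
y(\rho)^\top G^+y(\rho)\le56n\eta^4\kappa^2(Q+R)\le\frac{\eta^2}{100}(Q+R).
\]
Combining the last three displays,
\begin{align*}
v^\top Kv+2(Kv)^\top G^+(Kv)
&\le v^\top Kv+4\eta^2\,y(z)^\top G^+y(z)+4\,y(\rho)^\top G^+y(\rho)\\
&\le\eta^2\big(19Q-(\beta-2)R\big).
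\end{align*}
This is at most $0$, because $19Q\le342R$ and $\beta=400$. By Lemma~\ref{lem:perturb}, $\Lambda$ does not increase.
\end{proof}

\paragraph{Completing the proof.}
By Claims~\ref{claim:update}--\ref{claim:step}, the walk can continue as long as $U\neq\emptyset$. No step decreases $\|x\|^2$, and each step either colors a coordinate or increases $\|x\|^2$ by at least $\eta_0^2$. So the walk reaches a point of $\{\pm1\}^n$ within $n+n/\eta_0^2=O(n^3\log(3mn))$ steps. A step requires $O(mn^2+n^3)$ operations, which gives the stated running time.

Finally, fix a row $i$ and add up the changes in $\ip{a_i}{x}$. While the row is dormant there is no change. While it is at level $r$, the tracked coordinates contribute $\theta_{i,r}^{-1}\ip{b_i}{x-\bar x}$, where $x$ is the point after the last step at that level. Since $Y_i(x)\le0$, this is at most
\[
\frac{c_{i,r}^2+\beta\|b_i\|^2}{\theta_{i,r}}\le(1+\beta)\,c_{i,r}\sqrt{s_{i,r}} .
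\]
By~\eqref{eq:deleted}, the coordinates deleted at level $r$ contribute at most $2\beta c_{i,r}\sqrt{s_{i,r}}$ after their deletion. Once the row is dead, the coordinates still tracked contribute at most $2\sqrt{n\,\sigma_i(T_i)}\le2$. By~\eqref{eq:widths}, the final coloring satisfies
\[
\ip{a_i}{x}\le2+(1+3\beta)\sum_{r\ge0}c_{i,r}\sqrt{s_{i,r}}=O(1).
\]
This proves Lemma~\ref{lem:local}.\qed

\section{Conclusion}

Theorem~\ref{thm:main} and Proposition~\ref{prop:tight} give the order of the largest discrepancy that is possible for given bounds on the degree, the effective degree and $\lambda$. For random regular hypergraphs we have treated only $m\ge n$. When $m\ll n$, the effective degree is of order $t$, and our results say nothing about the conjecture in~\cite{Pot20} that the discrepancy becomes $O(1)$ at $m=\Theta(n/\log n)$.

In one respect, condition~\eqref{eq:hered} asks for more than partial coloring does. It charges a large edge in proportion to $|e\cap S|$, whereas the theorem of Lovett and Meka never charges more than $1$. We do not know if this difference can be removed.

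\begin{question}
Suppose that $\sum_e\min\{1,|e\cap S|/L\}^2\le|S|/100$ for all $S\subseteq V$. Does it follow that $\disc(\cH)=O(\sqrt L)$?
\end{question}

\appendix

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

We use the classical eigenvalue bound for projective planes. Let $q$ be a power of $2$ with $\max\{a,b\}/4<q\le\max\{a,b\}/2$. Then $q\ge2$ and $q+1\le t$. The incidence matrix $N$ of the plane of order $q$ is square and satisfies $N^\top N=qI+\one\one^\top$. So $\|Nx\|^2\ge q\|x\|^2$ for all $x$, and every hypergraph containing the plane has discrepancy at least $\sqrt q=\Omega(\sqrt{a+b})$.

If $a\ge b$, add singleton edges to the plane until it is $t$-regular. Then $M^\top M=(t-1)I+\one\one^\top$, so $\lambda\le\sqrt t\le b$. Also $\tau\le q+1+t\eu^{-\tau}$, so $\tau\le\max\{\log t,q+2\}=O(a)$.

If $a<b$, first add isolated vertices until $n$ exceeds the total size of the lines. Then add singleton edges until the hypergraph is $t$-regular. Now $\tau\le1+t\eu^{-\tau}$, so $\tau\le\max\{\log t,2\}=O(a)$. Also $\lambda^2\le\|M\|^2=t+q^2+q=O(b^2)$.\qed

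\subsection{Proof of Theorem~\ref{thm:random}}\label{sec:random}

Put $g:=\ell/\log(\eu+\ell/d)$. Let $w$ be the claimed order of the discrepancy, so $w=\sqrt{d\ell}$ if $d\ge\ell$ and $w=g$ otherwise. Since $\ell\ge1$ and $d=t\eu^{1-\ell}\ge\eu^{1-\ell}$, we have $1/2\le g\le\ell$. If $d\ge\ell$ then $g\ge\ell/2$, and if $d<\ell$ then $d=O(g)$.

\paragraph{The upper bound.}
Let $k:=C(d+g)$ for a large absolute constant $C$. We have $1+u/\log(\eu+u)=\Omega(\sqrt{\eu+u})$ for $u\ge0$. Taking $u=\ell/d$, we can choose $C$ so that $k\ge4$, $k\ge2g$ and $k/(\eu^2d)\ge\eu\sqrt{\eu+\ell/d}$. Then
\begin{equation}\label{eq:tail}
\sum_{s>k}\frac{(\eu d)^s}{s!}\le\sum_{s>k}\Big(\frac{\eu^2d}{k}\Big)^s\le2(\eu+\ell/d)^{-k/2}\le2\eu^{-\ell}\le\frac nm .
\end{equation}

\begin{claim}\label{claim:sparse}
With probability $1-O(1/n)$, every $S\subseteq V$ satisfies
\[
Z_S:=\sum_{e:\ |e\cap S|>k}|e\cap S|\le4|S| .
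\]
\end{claim}

\begin{proof}
Fix $S$ with $|S|=\alpha n>0$, and put $\zeta:=\eu/\sqrt\alpha$. The variable $X=|e\cap S|$ is binomial with mean $\alpha d$, so $\Prob(X=s)\le(\alpha d)^s/s!$. By~\eqref{eq:tail} and $k\ge2$,
\[
\E\,\zeta^{X\cdot1[X>k]}\le1+\sum_{s>k}\frac{(\eu d\sqrt\alpha)^s}{s!}\le1+\frac{|S|}m .
\]
The columns of $M$ are indicators of independent uniform $t$-subsets, so the entries of $M$ are negatively associated~\cite{JP83}. In particular, for nonnegative nondecreasing functions of distinct rows, the expectation of the product is at most the product of the expectations. Hence $\E\,\zeta^{Z_S}\le\eu^{|S|}$, and Markov's inequality gives $\Prob(Z_S>4|S|)\le(\alpha^2/\eu^3)^{|S|}$. There are at most $(\eu/\alpha)^{|S|}$ sets of this size. So the failure probability is at most $\sum_{s=1}^n(s/(\eu^2n))^s=O(1/n)$.
\end{proof}

Assume the conclusion of the claim. If $d\ge\ell$, apply Theorem~\ref{thm:hered} with $L=\eu k=O(d)$ and $p=\ell+1$. The edges with $|e\cap S|>k$ contribute at most $4|S|/L\le|S|/2$ to~\eqref{eq:hered}. The others contribute at most
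\[
\eu^{-\ell}\sum_e\frac{|e\cap S|}L=\frac{d\,|S|}{\eu L}\le\frac{|S|}2 .
\]
So the discrepancy is $O(\sqrt{d\ell})$.

Now let $d<\ell$. Every nonempty $S$ contains a vertex that lies in at most $4$ edges with $|e\cap S|>k$. Order the vertices by repeatedly placing such a vertex last, and remove from each edge its first $\lfloor k\rfloor$ vertices (or all of them, if it has fewer). What remains has maximum degree at most $4$. By the Beck--Fiala theorem, $\disc(\cH_t)\le k+7=O(g)$.

\paragraph{The lower bound.}
We use absolute constants $\ell_0$ (large), $c$ (small) and $w_0\ge\ell_0$ (large), chosen in this order. Given the choices of all but one vertex, at most one choice of the last vertex makes every edge even. So $\disc(\cH_t)\ge1$ with probability at least $1-1/m$, and we may assume that $w>w_0$.

Put $\pi:=t/m\le1/2$ and $m':=\lfloor m/2\rfloor\ge m/3$. A column of $M$ is a vector of independent Bernoulli$(\pi)$ entries, conditioned to have sum $t$. The conditioning multiplies the probability of any pattern in the first $m'$ entries by at most
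\[
\frac{\max_j\Prob(\Bin(m-m',\pi)=j)}{\Prob(\Bin(m,\pi)=t)}\le C_1 .
\]
Here $C_1$ is an absolute constant, because the numerator and denominator are both $\Theta(t^{-1/2})$.

Fix a coloring $x$. Let $X:=\sum_jx_jB_j$, where the $B_j$ are independent Bernoulli$(\pi)$ variables, and let $\rho:=\Prob(|X|>cw)$. The probability that $x$ has discrepancy at most $cw$ in $\cH_t$ is at most $C_1^n(1-\rho)^{m'}$. By a union bound over the $2^n$ colorings, it suffices to show that
\begin{equation}\label{eq:goal}
(1-\rho)^{m'}\le(4C_1)^{-n}.
\end{equation}

Suppose first that $\ell\le\ell_0$. Then $w>w_0\ge g$, so $w=\sqrt{d\ell}\le\sqrt{d\ell_0}$. Up to sign, the larger color class contributes to $X$ a binomial variable of variance at least $d/4$. So $X$ takes each value with probability $O(d^{-1/2})$, and
\[
1-\rho=O\big((cw+1)/\sqrt d\big)=O\big(\sqrt{\ell_0}\,(c+1/w_0)\big).
\]
This is at most $(4C_1)^{-3}$ for suitable $c$ and $w_0$, which proves~\eqref{eq:goal}.

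Suppose now that $\ell>\ell_0$. It is enough to show that $\rho\ge\eu^{-\ell/2}$. Indeed, then $m'\rho\ge n\eu^{\ell/2}/(3\eu)$, and~\eqref{eq:goal} follows when $\ell_0$ is large.

Let $X'$ be an independent copy of $X$. By symmetry, $\rho\ge\Prob(X-X'>2cw)$. The variable $X-X'$ is a sum of $n$ independent symmetric $\{-1,0,1\}$-valued terms, each of variance $2\pi(1-\pi)\ge\pi$. Put $b:=\lfloor g/10\rfloor$. We have $b\ge1$ because $g\ge\min\{\ell_0/2,w_0\}$, and $b\le n$ because $m\le2^n$. Split the terms into $b$ blocks, each of size at least $n/(2b)$.

The sum $B$ of a block is symmetric and integer valued. It has variance $\nu\ge d/(2b)$ and fourth moment at most $\nu+3\nu^2$. The Paley--Zygmund inequality, applied to $B^2$, gives
\[
\Prob\big(B\ge\max\{1,\sqrt\nu/2\}\big)\ge\frac9{32}\cdot\frac{\nu}{1+3\nu}\ge\frac{\min\{1,d/b\}}{30}\ge(\eu+\ell/d)^{-5}.
\]
These events hold for all $b$ blocks with probability at least $(\eu+\ell/d)^{-5b}\ge\eu^{-\ell/2}$. When they do, $X-X'\ge\max\{b,\sqrt{db/8}\}=\Omega(w)$. So $\rho\ge\eu^{-\ell/2}$ if $c$ is small enough.\qed

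\end{document}
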